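\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\cd}{\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathscr{F}}

\begin{document}

\title{Faces and linear matrix inequalities of invariant convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20; 22E46; 90C22}

\begin{abstract}
We prove that, in any orthogonal representation of a compact group, the
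faces of an invariant convex set are determined up to conjugacy by the
metric of the orbit space, and so is their exposedness. Bettiol, Kummer and
Mendes conjectured that in a polar representation an invariant convex set
is a spectrahedron as soon as its intersection with a section is one. We
show that in cohomogeneity at least five this holds if and only if the Weyl
group is abelian. In particular it fails for symmetric $n\times n$ matrices
for every $n\geq 5$. We also obtain a nonspectrahedral hyperbolicity cone in
nine variables.
\end{abstract}
\maketitle

An invariant convex set can often be studied in a space of much smaller
dimension. Let $\lieg=\liek\oplus\liep$ be a Cartan decomposition of a real
reductive Lie algebra, let $K$ be the compact connected group of isometries
of $\liep$ generated by $\ad\liek$, let $\lia\subset\liep$ be a maximal
abelian subspace and let $W$ be the Weyl group. Every polar representation
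of a compact connected group has the orbits of such an action \cite{Da}.
By Kostant's theorem \cite{Ko}, the maps $E\mapsto P=E\cap\lia$ and
$P\mapsto E=K\cd P$ identify $K$--invariant convex subsets of $\liep$ with
$W$--invariant convex subsets of $\lia$. For compact $E$, Biliotti, Ghigi
and Heinzner \cite[Theorems 0.1, 0.2]{BGH} found a bijection between the
conjugacy classes of faces of $P$ and of $E$, and showed that it respects
exposed faces. Shi \cite{Sh} extended this to compact convex sets in
representations with a fat section. In this paper we ask how far such a
reduction goes.

For faces neither a section nor compactness is needed. Let $V$ and $V'$ be
orthogonal representations of compact groups $K$ and $K'$, and fix an
isometry $V/K\to V'/K'$ which preserves the origin. It associates to every
invariant set $Y\subset V$ an invariant set $Y'\subset V'$. Mendes
\cite{Me} proved that closed convex sets correspond to closed convex sets.
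Write $\FF(E)$ for the set of nonempty faces of $E$, and order $\FF(E)/K$
by inclusion up to conjugacy.

\begin{teo}\label{main1}
Let $E\subset V$ be a $K$--invariant convex set, not necessarily closed or
bounded. Then $E'$ is convex, and the rule
\[
[F]\mapsto[G]\quad\text{if}\quad (K\cd F)'=K'\cd G
\]
defines an isomorphism of ordered sets $\FF(E)/K\to\FF(E')/K'$. The face
$F$ is exposed if and only if $G$ is.
\end{teo}

The bijections of \cite{BGH} and \cite{Sh} are the cases where $V'$ is a
section or a fat section of $V$.

The most important convex sets with only exposed faces are the
\emph{spectrahedra}. These are the sets $\{z:\Phi(z)\succeq0\}$, where
$\Phi$ is a \emph{pencil}, i.e.\ an affine map to real symmetric matrices.
In the polar case, if $E$ is a spectrahedron then clearly so is $P$. The
converse is known when $E$ is the convex hull of an orbit \cite{KS}. For
$\operatorname{SO}(n)$ acting on symmetric matrices it is known when $P$ is
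a polyhedron \cite{SS}, and when $P$ is a cone defined by an equivariant
pencil on a short representation of the symmetric group \cite{Ku}. Bettiol,
Kummer and Mendes \cite{BKM} proved that the correspondence preserves two
larger classes, the rigidly convex sets and the linear images of
spectrahedra. They conjectured that it preserves spectrahedra. Our second
and principal result disproves this conjecture, and decides it for every
connected group in cohomogeneity at least five.

\begin{teo}\label{main2}
Assume that $\dim\lia\geq5$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K\cd P$ is a spectrahedron for every $W$--invariant
spectrahedron $P\subset\lia$.
\item[(b)] The same holds for every compact $W$--invariant spectrahedron.
\item[(c)] $W$ is abelian, i.e.\ all simple ideals of $\lieg$ have real
rank at most one.
\end{enumerate}
The implication \textup{(c)}$\Rightarrow$\textup{(a)} holds in every
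dimension.
\end{teo}

So the orbit space determines the faces of $E$, but not whether $E$ is a
spectrahedron. This answers in the negative the part of a question in
\cite{Me} which concerns spectrahedra. Here $\lieg$ may have a centre, so
a counterexample exists for every nonabelian $W$ after adding at most three
trivial summands to $\liep$. We do not decide whether (a) holds when $W$ is
nonabelian and $2\leq\dim\lia\leq4$.

For a permutation invariant set $P\subset\R^n$, let $\Lambda(P)$ be the set
of real symmetric matrices whose vector of eigenvalues lies in $P$.

\begin{teo}\label{main3}
\textup{(a)} For every $n\geq5$ there is a compact permutation invariant
spectrahedron $P\subset\R^n$ such that $\Lambda(P)$ is not a spectrahedron.
For $n\geq6$ there is also a spectrahedral cone with this property.

\textup{(b)} There is a hyperbolic polynomial of degree $18$ in $9$
variables whose hyperbolicity cone is not a spectrahedron.
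\end{teo}

Part (a) settles the problem left open in \cite{Ku}. Part (b) is a
counterexample to the generalized Lax conjecture. That conjecture was first
disproved in \cite{OA}, by a cone in $23$ variables. Two devices that we use
also occur in \cite{OA}: a hypothetical pencil is rescaled along a group of
symmetries, and kernels are differentiated where their dimension is locally
constant. The obstruction in \cite{OA} comes from the Choi--Lam form,
whereas ours comes from the bracket of two root spaces. Polynomial families
of kernel vectors are used for another purpose in \cite{BKM}.

\section{Metric description of the faces}\label{uno}

Let a compact group $K$ act orthogonally on a Euclidean space $V$. For
$\beta,x\in V$ set
\begin{equation}\label{defM}
M(\beta,x):=\max_{k\in K}\sx k\cd\beta,x\xs
=\tfrac12\bigl(|\beta|^2+|x|^2-d(K\cd\beta,K\cd x)^2\bigr).
\end{equation}
Thus $M$ depends only on the metric space $V/K$ and its origin. On the
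other hand $M(\cd,x)$ is the support function of the convex hull
$\widehat{K\cd x}$. (Support functions are used in a similar way in
\cite{Me}.) Hence, for $t\in[0,1]$, a point $y$ lies in the invariant
compact convex set $(1-t)\widehat{K\cd x}+t\,\widehat{K\cd z}$ if and only
if
\begin{equation}\label{segment}
M(\beta,y)\leq(1-t)M(\beta,x)+tM(\beta,z)\quad\text{for all }\beta\in V.
\end{equation}

We recall some facts valid for any convex set $E$, see \cite[\S18]{Ro}.
Every $y\in E$ lies in the relative interior of exactly one face $F(y)$,
which is the smallest face containing $y$. It consists of those $x\in E$
for which $y=(1-t)x+tz$ with $z\in E$ and $0\leq t<1$. Every nonempty face
is of this form, and a face properly contained in another one has smaller
dimension. The exposed faces are the sets $F_\beta(E)$ on which a linear
form $\sx\beta,\cd\xs$ attains its supremum over $E$.

\begin{prop}\label{metric}
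A $K$--invariant set $E$ is convex if and only if it contains every $y$
that satisfies \eqref{segment} for some $x,z\in E$ and $t\in[0,1]$. If $E$
is convex, the following hold.
\begin{enumerate}
\item[(a)] For $x,y\in E$ we have $x\in K\cd F(y)$ if and only if
\eqref{segment} holds for some $z\in E$ and $t\in[0,1)$.
\item[(b)] $K\cd F_\beta(E)=\{x\in E: M(\beta,x)=\sup_{z\in E}M(\beta,z)\}$.
\item[(c)] For $F_1,F_2\in\FF(E)$ we have $K\cd F_1\subset K\cd F_2$ if and
only if $k\cd F_1\subset F_2$ for some $k\in K$. Moreover
$K\cd F_1=K\cd F_2$ if and only if $F_1$ and $F_2$ are conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion holds because an invariant convex set contains the
convex hull of each of its orbits.

(a) If $k\cd x\in F(y)$, then $y=(1-t)k\cd x+tz$ with $z\in E$ and $t<1$,
and \eqref{segment} follows. Conversely, \eqref{segment} gives
$y=(1-t)x_1+tz_1$ with $x_1\in\widehat{K\cd x}\subset E$ and $z_1\in E$.
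So $x_1\in F(y)$. Since $F(y)$ is a face and $x_1$ is a convex combination
of points of $K\cd x$, one of these points lies in $F(y)$.

(b) The functions $M(\beta,\cd)$ and $\sx\beta,\cd\xs$ have the same
supremum on $E$, and the maximum in \eqref{defM} is attained.

(c) Write $F_1=F(y)$. If $K\cd F_1\subset K\cd F_2$, then $k\cd y\in F_2$
for some $k$, so $k\cd F_1=F(k\cd y)\subset F_2$. If
$K\cd F_1=K\cd F_2$, then by symmetry $\dim F_1=\dim F_2$, so
$k\cd F_1=F_2$. The converse implications are clear.
\end{proof}

\section{An obstruction in rank two}\label{due}

We return to the action of $K$ on $\liep$ and fix some notation; see
\cite[Ch.~VI]{Kn}. Let $\theta$ be the Cartan involution. Let $B$ be an
invariant and $\theta$--invariant symmetric form on $\lieg$ which is
negative definite on $\liek$ and restricts to the scalar product on $\liep$.
We identify $\lia$ with $\lia^*$. For a restricted root $\gamma$ put
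$\liep_\gamma=\liep\cap(\lieg_\gamma+\lieg_{-\gamma})$. The centralizer of
$h\in\lia$ in $\liep$ is
\[
\liep^h=\lia\oplus\bigoplus_{\gamma>0,\ \gamma(h)=0}\liep_\gamma ,
\]
and every point of $\liep^h$ is conjugate to a point of $\lia$ by an
element of $K$ that fixes $h$. For $h,x\in\lia$ we have
$K\cd x\cap\lia=W\cd x$ and, by \cite[Theorem 8.2]{Ko},
$M(h,x)=\max_{w\in W}\sx h,w x\xs$.

\emph{In this section and in the next one, $\dim\lia=2$ and the restricted
root system is irreducible of rank two.} We fix a basis $h_1,h_2$ of $\lia$
such that
\begin{equation}\label{basis}
\begin{gathered}
C:=\R_{\geq0}h_1+\R_{\geq0}h_2\ \text{ contains a nonzero point of every
wall }\ker\gamma,\\
h_1+2h_2\ \text{ lies on no wall.}
\end{gathered}
\end{equation}
To find one, take a line which is not a wall, choose $h_1$ and $h_2$ on the
same side of it and close to its two opposite directions, and rescale $h_2$
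if necessary.

\begin{prop}\label{nobilinear}
Let $H$ be a finite-dimensional Euclidean space. There is no bilinear map
$S$ from $\lia\times\liep$ to the symmetric operators on $H$ with both of
the following properties.
\begin{enumerate}
\item[(a)] $S(h,X)\preceq M(h,X)\operatorname{Id}$ for all $h\in C$ and
$X\in\liep$.
\item[(b)] For every $k\in K$ there is a unit vector $v\in H$ such that
$\sx S(h,k\cd x)v,v\xs=\sx h,x\xs$ for all $h,x\in\lia$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $S$ exists.

\emph{Step 1: a smooth family of eigenvectors.} Let $k$ and $v$ be as in
(b), and let $h\in C$. The linear form $X\mapsto\sx S(h,X)v,v\xs$ has norm
at most $|h|$ by (a), and its value at $k\cd h$ is $|h|^2$. Therefore
\begin{equation}\label{diagonal}
\sx S(h,X)v,v\xs=\sx k\cd h,X\xs\quad\text{for all }X\in\liep .
\end{equation}
By linearity this holds for all $h\in\lia$.

Let $X\in\liep^h$ be close to $h$. An element fixing $h$ moves $X$ to a
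point $x\in\lia$ close to $h$, so $M(h,X)=\sx h,x\xs=\sx h,X\xs$. By (a)
and \eqref{diagonal}, $v$ is then an eigenvector for the largest eigenvalue
of $S(h,k\cd X)$. By linearity in $X$ we get
\begin{equation}\label{eigen}
S(h,k\cd X)v=\sx h,X\xs\,v\quad\text{for all }h\in C,\ X\in\liep^h.
\end{equation}

Let $H_k\neq0$ be the space of all solutions $v$ of \eqref{eigen}. Finitely
many pairs $(h,X)$, independent of $k$, suffice to define it, so it is the
kernel of a matrix depending smoothly on $k$. On the open set where
$\dim H_k$ is minimal these spaces form a smooth vector bundle. Replacing
$S(h,X)$ by $S(h,k_0\cd X)$, we may assume that there is a smooth family of
unit vectors $v(k)\in H_k$ for $k$ near the identity. Each $v(k)$ satisfies
(b), hence also \eqref{diagonal}.

\emph{Step 2: for every $\eta\in\liek$ the form
$\omega_\eta(h,h'):=\sx h,(\ad\eta)^3h'\xs$ vanishes on $\lia$.} Put
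$k_t=\exp(t\ad\eta)$ and $v_t=v(k_t)$. For small $t,t'$ define a linear map
$T(t,t'):\lia\to\liep$ by
\[
\sx T(t,t')h,X\xs=\frac{\sx S(h,X)v_t,v_{t'}\xs}{\sx v_t,v_{t'}\xs}.
\]
It is smooth and symmetric in $(t,t')$, and $T(t,t)h=k_t\cd h$ by
\eqref{diagonal}. Hence
\[
T(0,t)h=h+\tfrac t2[\eta,h]+t^2Rh+t^3R'h+O(t^4)
\]
for some linear maps $R,R':\lia\to\liep$.

By \eqref{eigen} for $v_0$, the vectors $Rh$ and $R'h$ are orthogonal to
$\liep^h$ for every $h\in C$. In particular $R$ and $R'$ take values in
$\lia^\perp$. Moreover the $\liep_\gamma$--component of $Rh$ vanishes at a
nonzero point of the line $\ker\gamma$, by \eqref{basis}. Therefore
$Rh=\sum_{\gamma>0}\gamma(h)R_\gamma$ with $R_\gamma\in\liep_\gamma$. We
also have $[\eta,h']=\sum_{\gamma>0}\gamma(h')Y_\gamma$ with
$Y_\gamma\in\liep_\gamma$. It follows that $\sx Rh,[\eta,h']\xs$ is
symmetric in $h$ and $h'$.

By \eqref{eigen} for $v_t$ we have
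$\sx T(0,t)h,k_t\cd h'\xs=\sx h,h'\xs$ for all $h,h'\in\lia$. Since
$\ad\eta$ is skew on $\liep$, the coefficient of $t^3$ in this identity
gives
\[
\tfrac16\,\omega_\eta(h,h')-\tfrac14\,\omega_\eta(h,h')
+\sx Rh,[\eta,h']\xs=0.
\]
So $\omega_\eta$ is symmetric. It is also skew, hence it is zero.

\emph{Step 3: $\omega_\eta\neq0$ for some $\eta$.} Let $\alpha,\beta$ be
the simple roots. Then $\sx\alpha,\beta\xs\neq0$ and $\beta-\alpha$ is not a
root. Choose nonzero $e_\alpha\in\lieg_\alpha$ and
$e_\beta\in\lieg_\beta$, and put $e_{\alpha+\beta}=[e_\alpha,e_\beta]$.
The bracket $[\theta e_\alpha,e_\alpha]$ is a nonzero multiple of
$\alpha\in\lia$, so
\[
[\theta e_\alpha,e_{\alpha+\beta}]=[[\theta e_\alpha,e_\alpha],e_\beta]\neq0 .
\]
Thus $e_{\alpha+\beta}\neq0$ and
$c:=B(e_{\alpha+\beta},\theta e_{\alpha+\beta})\neq0$.

Put $e_{-\gamma}=\theta e_\gamma$ for $\gamma=\alpha,\beta,\alpha+\beta$,
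and let $\eta\in\liek$ be the sum of the six vectors $e_{\pm\gamma}$. For
three of these six roots we have
\[
B\bigl(h,[e_{\gamma_1},[e_{\gamma_2},[e_{\gamma_3},h']]]\bigr)
=-\gamma_1(h)\gamma_3(h')\,B(e_{\gamma_1},[e_{\gamma_2},e_{\gamma_3}]).
\]
The last factor is alternating, and it vanishes unless
$\gamma_1+\gamma_2+\gamma_3=0$. Hence only the orderings of the two triples
$\pm(\alpha,\beta,-\alpha-\beta)$ contribute. The six orderings of the first
triple give $3c\,(\alpha(h)\beta(h')-\beta(h)\alpha(h'))$. Applying
$\theta$ shows that the second triple gives the same. So
$\omega_\eta\neq0$, which contradicts Step~2.
\end{proof}

\section{An invariant convex set which is not a spectrahedron}\label{tre}

For $x\in\lia$ put $x_i=\sx h_i,x\xs$. For $y=(y_0,y_1,y_2)\in\R^3$ let
\[
A(x,y)=\begin{pmatrix}
y_0&y_1&x_2-y_2\\ y_1&x_1+y_2&0\\ x_2-y_2&0&1\end{pmatrix}.
\]
Let $K$ and $W$ act trivially on $\R^3$, and set
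\begin{gather*}
P_0=\{(x,y)\in\lia\oplus\R^3: A(wx,y)\succeq0\text{ for all }w\in W\},\\
E_0=K\cd P_0\subset\liep\oplus\R^3.
\end{gather*}
The set $P_0$ is a $W$--invariant spectrahedron containing $0$. Put
$y^*=(1,0,1)$. For $0<t<1$ the matrix $A(0,ty^*)$ is positive definite, so
$(0,ty^*)$ is an interior point of $P_0$ and of $E_0$. Multiplying $A$ on
both sides by $\operatorname{diag}(\delta^2,\delta,1)$, we see that $E_0$ is
invariant under the dilations
\[
\tau_\delta(X,y)=(\delta^2X,\ \delta^4y_0,\ \delta^3y_1,\ \delta^2y_2),
\qquad\delta>0.
\]

For $u=(1,s,t)$ with $s,t>0$ put
\[
h_u=s^2h_1+2th_2,\qquad y(u)=(s^2t+t^2,\,-st,\,t).
\]
The quadratic form of $A(0,y(u))$ is $t(z_1-sz_0)^2+(z_2-tz_0)^2$. It is
nonnegative with kernel $\R u$. Consequently, for a symmetric matrix $Z$,
\begin{equation}\label{perturb}
u^TZu>0\ \Longrightarrow\ A(0,y(u))+\eps Z\succ0
\quad\text{for small }\eps>0.
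\end{equation}
Note also that $u^TA(x,y)u=u^TA(0,y)u+\sx h_u,x\xs$.

\begin{lemma}\label{points}
\textup{(a)} If $X\in\liep$ and $\mu>M(h_u,-X)$, then
$\bigl(\eps X,\,y(u)+(\eps\mu,0,0)\bigr)\in E_0$ for small $\eps>0$.

\textup{(b)} For $s>0$ put
\[
y^s(x)=(2s^4,-s^3,s^2)+\bigl(s^2(x_1+x_2),\,-s(x_1+x_2),\,x_2\bigr).
\]
Every neighbourhood of $0$ in $\lia$ contains a nonempty open set of points
$x$ such that $(x,y^s(x))$ is a boundary point of $E_0$.
\end{lemma}

\begin{proof}
(a) We may assume that $X=x\in\lia$. Then $\mu+\sx h_u,wx\xs>0$ for all
$w\in W$, and \eqref{perturb} applies.

(b) Let $u=(1,s,s^2)$. Then $y^s(0)=y(u)$, and $h_u=s^2(h_1+2h_2)$ lies on
no wall. The quadratic form of $A(x,y^s(x))$ is
\[
(x_1+x_2+s^2)(z_1-sz_0)^2+(z_2-s^2z_0)^2 .
\]
It vanishes at $u$, and it is nonnegative for small $x$. For $x=-\eps h_u$
and $w\neq1$ we have
\[
u^TA(wx,y^s(x))u=\eps\sx h_u,h_u-wh_u\xs>0 .
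\]
By \eqref{perturb}, $A(wx,y^s(x))\succ0$ for all $w\neq1$ if $\eps$ is
small, and this persists for nearby $x$. For these $x$ the point
$(x,y^s(x))$ lies in $E_0$, and it leaves $E_0$ if $y_0$ is decreased.
\end{proof}

\begin{lemma}\label{kernel}
Let $\Phi$ be a pencil which is positive semidefinite on a relatively open
subset $O$ of an affine subspace $\Pi$. If $\Phi(z)v=0$ for one $z\in O$,
then $\Phi(z)v=0$ for all $z\in\Pi$.
\end{lemma}

\begin{proof}
The affine function $\sx\Phi(\cd)v,v\xs$ is nonnegative on $O$ and has a
zero there, so it vanishes on $O$. By semidefiniteness $\Phi(\cd)v$
vanishes on $O$, hence on $\Pi$.
\end{proof}

\begin{prop}\label{model}
No spectrahedron in $\liep\oplus\R^3$ coincides with $E_0$ in a
neighbourhood of the origin.
\end{prop}

\begin{proof}
Suppose that $\{\Phi\succeq0\}$ coincides with $E_0$ in an open
neighbourhood $\Omega$ of $0$, where
\[
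\Phi(X,y)=D+\Psi(X)+y_0D_0+y_1D_1+y_2D_2
\]
is a pencil of size $N$ and $\Psi$ is linear. By Lemma \ref{kernel} the
kernel of $\Phi$ at an interior point of $\{\Phi\succeq 0\}$ is annihilated
by the whole pencil. After discarding it, we may assume that $\Phi$ is
positive definite at some point. We will construct a map $S$ as in
Proposition \ref{nobilinear}.

\emph{Step 1: kernel vectors.} Fix $k\in K$ and a small $s>0$. By Lemma
\ref{points}(b) the affine plane $\{(k\cd x,y^s(x)):x\in\lia\}$ has a
nonempty open subset contained in $\Omega\cap\partial E_0$. There $\Phi$ is
positive semidefinite and singular. By Lemma \ref{kernel} some $v\neq0$ is
annihilated by $\Phi$ on the whole plane. This means that
\begin{gather}
(D+s^2D_2-s^3D_1+2s^4D_0)\,v=0,\label{eqA}\\
\bigl(\Psi(k\cd x)+x_2D_2+(x_1+x_2)(s^2D_0-sD_1)\bigr)v=0
\quad\text{for all }x\in\lia.\label{eqB}
\end{gather}
This is a finite linear system whose coefficients are polynomials in $s$,
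and it has a nonzero solution for infinitely many $s$. Hence it has a
nonzero solution over $\R(s)$. Clearing denominators and dividing by a power
of $s$, we obtain a polynomial solution
\[
v=\sum_{i\geq0}s^iv_i(k),\qquad v_0(k)\neq0 .
\]
We choose one such solution for each $k$. No regularity in $k$ is required.

Let $\mathcal V$ be the real vector space with basis $\{f_k\}_{k\in K}$.
Extend $f_k\mapsto v_i(k)$ to linear maps $v_i:\mathcal V\to\R^N$. From now
on $v_i$ stands for $v_i(f)$ with $f\in\mathcal V$, so that expressions such
as $\sx D_0v_0,v_0\xs$ are quadratic forms on $\mathcal V$. Equation
\eqref{eqA} does not involve $k$, so for all $f$ it gives
\begin{gather*}
Dv_0=Dv_1=0,\qquad Dv_2=-D_2v_0,\\
Dv_3=D_1v_0-D_2v_1,\qquad Dv_4=D_1v_1-D_2v_2-2D_0v_0 .
\end{gather*}
Put $\kappa_0=\sx D_0v_0,v_0\xs$, $\kappa_1=\sx D_2v_1,v_1\xs$ and
$\kappa_2=\sx Dv_2,v_2\xs$. Pair the equation for $Dv_2$ with
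$v_0,v_1,v_2$, the equation for $Dv_3$ with $v_0,v_1$, and the equation for
$Dv_4$ with $v_0$. We get
\begin{equation}\label{pairings}
\begin{gathered}
\sx D_2v_0,v_0\xs=\sx D_2v_0,v_1\xs=\sx D_1v_0,v_0\xs=0,\\
\sx D_2v_0,v_2\xs=-\kappa_2,\qquad\sx D_1v_0,v_1\xs=\kappa_1,\qquad
\kappa_1+\kappa_2=2\kappa_0 .
\end{gathered}
\end{equation}

\emph{Step 2: rescaling.} Put
\[
S_1(X)=\sx\Psi(X)v_1,v_1\xs,\qquad S_2(X)=\sx\Psi(X)v_0,v_2\xs .
\]
Let $(X,y)\in E_0$, let $u=(u_0,u_1,u_2)\in\R^3$ be arbitrary, and set
$z=u_0v_0+\delta u_1v_1+\delta^2u_2v_2$. For small $\delta>0$ we have
$\tau_\delta(X,y)\in E_0\cap\Omega$. By \eqref{pairings},
\begin{align*}
0&\leq\delta^{-4}\sx\Phi(\tau_\delta(X,y))z,z\xs\\
&=\delta^{-2}u_0^2\sx\Psi(X)v_0,v_0\xs
+2\delta^{-1}u_0u_1\sx\Psi(X)v_0,v_1\xs+L+O(\delta),
\end{align*}
where
\begin{align*}
L={}&y_0u_0^2\,\kappa_0+(2y_1u_0u_1+y_2u_1^2)\,\kappa_1
+(u_2^2-2y_2u_0u_2)\,\kappa_2\\
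&+u_1^2S_1(X)+2u_0u_2S_2(X).
\end{align*}
Every $X\in\liep$ occurs in some point of $E_0$: take $y_1=0$, $y_2$ large
and $y_0$ still larger. So the linear form $\sx\Psi(X)v_0,v_0\xs$ is
nonnegative for all $X$, hence zero. Since the sign of $u_0u_1$ is
arbitrary, it follows that $\sx\Psi(X)v_0,v_1\xs=0$ too. Therefore
$L\geq0$ for all $(X,y)\in E_0$, all $u\in\R^3$ and all $f\in\mathcal V$.

Take $X=0$, $y=(1,0,1)$ and $u=(1,0,1)$. This gives
$\kappa_2\leq\kappa_0$. Take $X=0$, $y=(t+t^2,-t,t)$ with $t>0$, and
$u=(1,1,0)$. This gives $\kappa_1\leq(1+t)\kappa_0$, hence
$\kappa_1\leq\kappa_0$. By the last identity in \eqref{pairings},
\[
\kappa_0=\kappa_1=\kappa_2=:\kappa ,
\]
and $\kappa\geq0$ because $D=\Phi(0)\succeq0$. The inequality $L\geq0$ now
reads
\begin{equation}\label{limit}
\bigl(u^TA(0,y)u\bigr)\,\kappa+u_1^2S_1(X)+2u_0u_2S_2(X)\geq0
\quad\text{for }(X,y)\in E_0 .
\end{equation}

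\emph{Step 3: the bilinear map.} Define
$S(c_1h_1+c_2h_2,X)=c_1S_1(X)+c_2S_2(X)$. Apply \eqref{limit} to
$u=(1,s,t)$ and to the point in Lemma \ref{points}(a). We obtain
$\mu\kappa+S(h_u,X)\geq0$ whenever $\mu>M(h_u,-X)$. The vectors $h_u$ fill
the interior of $C$. Replacing $X$ by $-X$ and passing to the closure, we
get
\begin{equation}\label{bound}
S(h,X)\leq M(h,X)\,\kappa\quad\text{for all }h\in C,\ X\in\liep .
\end{equation}

Let $H$ be the quotient of $\mathcal V$ by the null space of $\kappa$, with
the scalar product defined by $\kappa$. It is finite-dimensional, because
$\kappa$ factors through $v_0$. For $h\in C$ we have
$|S(h,X)|\leq|h||X|\kappa$ by \eqref{bound}. So the quadratic form $S(h,X)$
is bounded, hence constant, on each coset of the null space. Thus $S$
descends to a bilinear map into the symmetric operators on $H$, and it has
property (a) of Proposition \ref{nobilinear}.

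Finally let $f=f_k$. The coefficients of $s^0$ and $s^1$ in \eqref{eqB} give
\[
\Psi(k\cd x)v_0=-x_2D_2v_0,\qquad
\Psi(k\cd x)v_1=-x_2D_2v_1+(x_1+x_2)D_1v_0 .
\]
Pair these with $v_2$ and $v_1$ respectively. By \eqref{pairings} we find
$S_2(k\cd x)=x_2\kappa$ and $S_1(k\cd x)=x_1\kappa$ at $f_k$. That is,
$S(h,k\cd x)=\sx h,x\xs\kappa$ at $f_k$. Moreover
$\sx\Phi(X,y)v_0,v_0\xs=y_0\,\kappa(f_k)$ for all $(X,y)$. Since
$v_0(k)\neq0$ and $\Phi$ is positive definite somewhere, $\kappa(f_k)\neq0$.
So the normalized class of $f_k$ has property (b). This contradicts
Proposition \ref{nobilinear}.
\end{proof}

\section{Proof of the main results}\label{quattro}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{defM} the isometry preserves $M$, hence also the relation
\eqref{segment}. By Proposition \ref{metric}, $E'$ is convex. If $y\in E$
and $y'\in E'$ lie on corresponding orbits, part (a) of that proposition
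gives
\[
(K\cd F(y))'=K'\cd F(y') .
\]
Thus $Y\mapsto Y'$ is a bijection from $\{K\cd F:F\in\FF(E)\}$ onto
$\{K'\cd G:G\in\FF(E')\}$, and it preserves inclusion in both directions. By
part (c) these ordered sets are $\FF(E)/K$ and $\FF(E')/K'$.

Suppose that $[F]$ corresponds to $[G]$ and that $F=F_\beta(E)$. Choose
$\beta'$ on the orbit corresponding to that of $\beta$. Part (b) gives
$K'\cd G=K'\cd F_{\beta'}(E')$. By part (c), $G$ is conjugate to
$F_{\beta'}(E')$, so it is exposed. The converse follows by symmetry.
\end{proof}

\begin{remark}
In \cite{BGH} the face of $E$ attached to a face $\sigma$ of $P$ is
$K^{\sigma^\perp}\cd\sigma$. Here $K^{\sigma^\perp}$ is the subgroup fixing
the vectors of the section which are orthogonal to the direction of
$\sigma$. Since $K\cd(K^{\sigma^\perp}\cd\sigma)=K\cd\sigma$, this agrees
with Theorem \ref{main1}. Shi \cite{Sh} asks whether the same formula holds
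for fat sections. It does not. Let $\operatorname{O}(n)$, $n\geq3$, act by
left multiplication on $n\times2$ matrices, with the upper $2\times2$ block
as fat section. Let $E$ be the unit ball of the operator norm and let
$\sigma=\{\operatorname{diag}(1,t):|t|\leq1\}$. Then $K^{\sigma^\perp}$
fixes $\sigma$ pointwise, while the corresponding face of $E$ is a ball of
dimension $n-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a). There is an orthogonal $K$--invariant splitting
$\liep=\liez\oplus\liep_1\oplus\dots\oplus\liep_r$ such that $K$ fixes
$\liez$ pointwise and $\lia=\liez\oplus\R e_1\oplus\dots\oplus\R e_r$ with
unit vectors $e_i\in\liep_i$. The group $W$ consists of all sign changes of
the $e_i$. So $X=z+\sum X_i$ is conjugate to $z+\sum|X_i|e_i$. Write
\[
P=\Bigl\{z+\sum t_ie_i: A_0(z)+\sum t_iA_i\succeq0\Bigr\}.
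\]
The symmetric operator $(t,Y)\mapsto(\sx X_i,Y\xs,tX_i)$ on
$\R\oplus\liep_i$ is linear in $X_i$. Its eigenvalues are $\pm|X_i|$ and
possibly $0$. Let $\Gamma_i(X_i)$ be this operator acting on the $i$-th
factor of $\bigotimes_j(\R\oplus\liep_j)$. The $\Gamma_i(X_i)$ commute, so
\[
A_0(z)\otimes\operatorname{Id}+\sum_iA_i\otimes\Gamma_i(X_i)
\]
is orthogonally equivalent to a direct sum of matrices
$A_0(z)+\sum c_i|X_i|A_i$ with $c_i\in\{0,\pm1\}$, and the choice
$c_1=\dots=c_r=1$ occurs. Since $P$ is convex and $W$--invariant, this
pencil defines $K\cd P$.

(b)$\Rightarrow$(c). Assume that $W$ is not abelian. Then there are two
roots which are neither proportional nor orthogonal. Let $\lia_0$ be their
span and let $\liez$ be its orthogonal complement in $\lia$, so that
$\dim\liez\geq3$. Choose a nonzero $\xi_0\in\liez$ such that the only roots
vanishing at $\xi_0$ are those in $\lia_0$. The centralizer of $\xi_0$ in
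$\lieg$ is the orthogonal direct sum of the central ideal $\liez$ and a
reductive algebra $\lieg_0=\liek_0\oplus\liep_0$. The subspace $\lia_0$ is
maximal abelian in $\liep_0$, and the restricted roots of $\lieg_0$ form an
irreducible system of rank two. The connected subgroup $K_0\subset K$
generated by $\ad\liek_0$ fixes $\liez$ pointwise, and the Weyl group $W_0$
of $\lieg_0$ is the stabilizer of $\xi_0$ in $W$. Let
$P_0\subset\lia_0\oplus\R^3$ and $E_0\subset\liep_0\oplus\R^3$ be the sets
of Section \ref{tre} for $\lieg_0$.

We place a copy of $P_0$ at $\xi_0$, in such a way that it contains the
other points of $W\cd\xi_0$ in its interior. Choose a linear map
$\psi:\liez\to\R^3$ with $\psi(\xi_0)=0$ whose image is a plane not
containing $y^*$. For $\delta,\eps>0$ define
$\phi:\lia\to\lia_0\oplus\R^3$ by
\[
\phi(x+z)=\bigl(\eps x,\ \eps\psi(z)-\delta\sx z,\xi_0\xs y^*\bigr),
\qquad x\in\lia_0,\ z\in\liez .
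\]
This map is $W_0$--equivariant and sends $\liez$ onto $\R^3$. For
$w\notin W_0$ the number $t_w=\sx\xi_0-w\xi_0,\xi_0\xs$ is positive. Fix
$\delta$ so that $\delta t_w<1$ for all these $w$. As $\eps\to0$, the point
$\phi(w\xi_0-\xi_0)$ tends to $(0,\delta t_wy^*)$, which is interior to
$P_0$. So we can fix $\eps$ such that $\phi(w\xi_0-\xi_0)$ is interior to
$P_0$ for all $w\notin W_0$. The set
\[
P=\{\xi\in\lia:\ |\xi|\leq2|\xi_0|,\ \ \phi(w\xi-\xi_0)\in P_0
\text{ for all }w\in W\}
\]
is a compact $W$--invariant spectrahedron. For $\xi$ near $\xi_0$ the norm
condition and the conditions with $w\notin W_0$ hold automatically, while
those with $w\in W_0$ are all equivalent to $\phi(\xi-\xi_0)\in P_0$.

Let $\ell:\R^3\to\liez$ be a linear right inverse of $\phi|_{\liez}$. The
affine map
\[
\iota:\liep_0\oplus\R^3\to\liep,\qquad
\iota(X,y)=\xi_0+\eps^{-1}X+\ell(y),
\]
is $K_0$--equivariant. For small $(x,y)\in\lia_0\oplus\R^3$ we have
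$\iota(x,y)\in P$ if and only if $(x,y)\in P_0$. Since
$(K\cd P)\cap\lia=P$ and $K_0\cd\lia_0=\liep_0$, the set
$\iota^{-1}(K\cd P)$ coincides with $E_0$ near the origin. By Proposition
\ref{model} it is not a spectrahedron. Hence neither is $K\cd P$.
\end{proof}

\section{Spectral convex sets and hyperbolicity cones}\label{cinque}

A homogeneous real polynomial $p$ is \emph{hyperbolic} with respect to $e$
if $p(e)\neq0$ and $t\mapsto p(z-te)$ has only real roots for every $z$. Its
\emph{hyperbolicity cone} is the set of $z$ for which all these roots are
nonnegative.

\begin{proof}[Proof of Theorem \ref{main3}]
(a) For $\lieg=\mathfrak{gl}(n,\R)$ we have $\dim\lia=n$, the Weyl group is
the symmetric group, and $K\cd P=\Lambda(P)$. So Theorem \ref{main2} gives
the first assertion.

For $n\geq6$ apply the theorem to $\mathfrak{sl}(n,\R)$. It gives a compact
invariant spectrahedron $P$ in the hyperplane $\sum x_i=0$ such that
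$\Lambda(P)$ is not a spectrahedron. The cone $\widetilde P$ over
$(1,\dots,1)+P$ is an invariant spectrahedron. The matrices of trace $n$ in
$\Lambda(\widetilde P)$ form the set $\operatorname{Id}+\Lambda(P)$. So
$\Lambda(\widetilde P)$ is not a spectrahedron.

(b) Let $X$ be a traceless real symmetric $3\times3$ matrix with eigenvalues
$\lambda_1,\lambda_2,\lambda_3$, and let $y=(y_0,y_1,y_2,y_3)\in\R^4$. Set
\[
p(X,y)=\prod_{i\neq j}\det
\begin{pmatrix}
y_0&y_1&\lambda_j-y_2\\ y_1&\lambda_i+y_2&0\\ \lambda_j-y_2&0&y_3
\end{pmatrix}.
\]
This expression is symmetric in the eigenvalues, so it is a homogeneous
polynomial of degree $18$ in the $5+4$ variables $(X,y)$. At
$e=(0,(2,0,1,1))$ the six matrices all equal one positive definite matrix
$A_e$. Replacing $(X,y)$ by $(X,y)-te$ subtracts $tA_e$ from each of them.
Hence $p$ is hyperbolic with respect to $e$, and its hyperbolicity cone is
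the set where all six matrices are positive semidefinite.

Take $\lieg=\mathfrak{sl}(3,\R)$, and let $h_i\in\lia$ represent the $i$-th
diagonal entry. The vectors $h_1$, $h_2$ and $h_1+h_2$ lie on the three
walls, and $h_1+2h_2=\operatorname{diag}(0,1,-1)$ lies on none. So
\eqref{basis} holds. The slice $y_3=1$ of the hyperbolicity cone is $E_0$,
and Proposition \ref{model} shows that the cone is not a spectrahedron.
\end{proof}

\begin{remark}
The sets $K\cd P$ constructed in the proof of Theorem \ref{main2} have only
exposed faces, by Theorem \ref{main1}. They are also rigidly convex and are
linear images of spectrahedra, by the second main theorem of \cite{BKM}.
Theorem \ref{main2} shows that spectrahedra cannot be added to the list of
classes in that theorem.
\end{remark}

\end{document}
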